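\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=2.54cm]{geometry}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\DeclareMathOperator{\sign}{sign}

\title{Exact Robust Inventory Control\\ over Budgeted Uncertainty Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We consider a single-item inventory system with backlogging whose demands range over the budgeted uncertainty set of Bertsimas and Thiele. The goal is to minimize the worst-case total cost. We treat two models: in the adaptive model, each order may be any function of the past demands, and in the static model, all orders are fixed at the outset. Both are usually handled by conservative approximations or by exact methods with no polynomial bound. We determine their complexity. Without order capacities, an optimal adaptive policy can be computed in strongly polynomial time for arbitrary time-varying costs; with integer budgets, $O(T^4)$ operations suffice for $T$ periods. If the holding and backlog costs are stationary, the same holds with capacities, and the static model is a linear program of polynomial size. With time-varying costs, the static model and the capacitated adaptive model are NP-hard, and we give a fully polynomial-time approximation scheme for the latter. The algorithms rest on a general theorem: in any multi-stage robust problem whose cost is jointly convex in the decisions and the uncertainty, the budget polytope can be replaced without loss by an explicit finite grid, which for integer budgets consists of its integer points.
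\end{abstract}

\section{Introduction}

Periodic-review inventory control goes back to Arrow et al.~\cite{AHM} and underlies much of production and supply chain planning. In each period, a manager places an order, observes the demand, and pays for the stock left over or for the demand left unmet. The classical treatment minimizes the expected cost by dynamic programming. It needs the demand distributions, and even when these are known and discrete, computing the optimal cost is \#P-hard~\cite{Halman}.

Robust optimization replaces the distributions by a set of demand trajectories. A standard choice, brought to inventory theory by Bertsimas and Thiele~\cite{BT}, is the budgeted set of Bertsimas and Sim~\cite{BS}. Each demand stays in an interval around its forecast, and the scaled deviations accumulated by each period may not exceed a budget. The budgets rule out trajectories in which every demand is extreme.

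The budgets also couple the periods, and this causes two difficulties. First, the total cost is convex in the demands, so that merely evaluating a plan means maximizing a convex function over a polytope with exponentially many vertices. The linear program in~\cite{BT} avoids this by charging each period its own worst case, which in general gives only an upper bound~\cite{BO,GH}. Second, a manager can react to the demands already seen. The state of the system then comprises two continuous quantities, the inventory and the budget spent, and the affine policies that are optimal for box uncertainty~\cite{BIP} are no longer optimal.

Two questions therefore arise. Can an optimal adaptive policy over the budgeted set be computed exactly in polynomial time? Can an optimal static plan? To our knowledge, neither a polynomial algorithm nor a hardness proof has been available for either problem. In this paper, we answer both questions, with and without order capacities, and for stationary as well as time-varying costs.

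\subsection{Literature review}

For the static model, Bienstock and \"Ozbay~\cite{BO} solve the true min-max problem by a cutting-plane method, which repeatedly solves the \emph{adversarial problem} of finding the worst demands for a given plan. Gorissen and den Hertog~\cite{GH} compare exact reformulations of exponential size, cutting planes, and conservative approximations. Tighter approximations are developed by Ardestani-Jaafari and Delage~\cite{AD} and by Rodrigues et al.~\cite{RARD}. The strongest guarantees that we know of are due to Agra et al.~\cite{ASNP}, who give a dynamic program that is pseudo-polynomial in the demand deviations and derive from it a fully polynomial-time approximation scheme (FPTAS). Guillaume et al.~\cite{GKZ} obtain polynomial algorithms and hardness results for different uncertainty sets, in which the budget limits the deviations of the \emph{cumulative} demands.

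For the adaptive model, Ben-Tal et al.~\cite{BGGN} propose affine policies. Bertsimas et al.~\cite{BIP} prove that these are optimal for one-dimensional systems under box uncertainty, and Iancu et al.~\cite{ISS} extend this line of work to lattice-structured sets by means of supermodularity and the Lov\'asz extension. For general sets, richer decision rules and partitions of the uncertainty set give improved bounds~\cite{PH,XH}. Shapiro~\cite{Shapiro} derives dynamic programming equations for adjustable robust problems and shows that base-stock policies are optimal in the robust inventory model; see also the tutorial~\cite{DI}. Robust dual dynamic programming~\cite{GTW} converges to the optimum, but has no polynomial bound. Closest to our recursion is that of Minoux~\cite{Minoux}, who keeps a discrete budget in the state. His scenario set is finite by assumption, and the recursion runs over a finite set of inventory levels, so its size grows with the magnitude of the demands.

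Continuous and discrete budgets are not interchangeable in general. When the uncertainty is in the cost coefficients, they lead to different multi-stage problems~\cite{GLW}. Marandi et al.~\cite{MHK} use convexity and monotonicity to handle integer demands and budgets in a multi-stage location-transportation problem. We have not found the general equivalence of Theorem~\ref{thm:grid} in the literature.

Our proofs use several known techniques. The rounding in Section~\ref{sec:grid} is a form of Madow's systematic sampling~\cite{Madow}. The pattern of stock followed by backlog between two orders is familiar from Zangwill's deterministic model~\cite{Zangwill}. In Section~\ref{sec:static}, we carry a dual multiplier and a budget counter along a path in a layered network and then dualize the longest-path problem. This technique is used for appointment scheduling with no-shows by Jiang et al.~\cite{JRX}, who build on Mak et al.~\cite{MRZ}. Compressing value functions on a geometric scale, as in Section~\ref{sec:fptas}, is the approach of Halman et al.~\cite{Halman}.

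\subsection{Our contributions}

Table~\ref{tab:results} summarizes the classification. The individual results are the following.
\begin{enumerate}
\item We prove that the budget polytope can be replaced by a finite grid in every jointly convex multi-stage robust problem, and we give a formula that extends any policy from the grid to the polytope without increasing its worst-case cost (Theorem~\ref{thm:grid}).
\item We compute an optimal adaptive policy in strongly polynomial time if the orders are uncapacitated or the holding and backlog costs are stationary (Theorem~\ref{thm:adaptive}). The budgets may be fractional.
\item We give an exact linear program of polynomial size for the static model with stationary holding and backlog costs, which is the cost structure of~\cite{BT} (Theorem~\ref{thm:static}).
\item We prove that the remaining cases are NP-hard (Theorem~\ref{thm:hard}), and we give an FPTAS for the adaptive one (Theorem~\ref{thm:fptas}). In particular, without capacities the adaptive model is easier than the static model, unless $\mathrm{P}=\mathrm{NP}$.
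\end{enumerate}

\begin{table}[ht]
\centering
\begin{tabular}{lll}
\hline
Model & Stationary $h_t,b_t$ & Time-varying $h_t,b_t$\\
\hline
Adaptive, uncapacitated & strongly polynomial & strongly polynomial\\
Adaptive, capacitated & strongly polynomial & NP-hard, has an FPTAS\\
Static, with or without capacities & polynomial-size linear program & NP-hard\\
\hline
\end{tabular}
\caption{Complexity of computing the optimal worst-case cost. Here $h_t$ and $b_t$ are the unit holding and backlog costs. All other data may vary over time in every entry.}
\label{tab:results}
\end{table}

\subsection{Paper structure and notation}

Section~\ref{sec:adaptive} solves the adaptive model and Section~\ref{sec:static} the static model. Section~\ref{sec:varying} deals with the hard cases. Section~\ref{sec:example} works through a small example, and Section~\ref{sec:conclusions} concludes. The proofs are collected in the Appendix.

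\medskip
\noindent\textbf{Notation:} We write $[T]=\{1,\ldots,T\}$ and $a^+=\max\{a,0\}$. Vectors are set in boldface, and empty sums are zero. Sums of sets are taken elementwise. A piecewise linear function on $\RR$ has finitely many pieces, and $\partial$ denotes its right derivative.

\section{Adaptive Ordering}\label{sec:adaptive}

We state the model in Section~\ref{sec:model}, reduce it to a finite scenario tree in Section~\ref{sec:grid}, and solve it without enumerating that tree in Section~\ref{sec:dp}.

\subsection{Model and budgeted uncertainty set}\label{sec:model}

The demand in period $t\in[T]$ is $d_t(z_t):=\bar d_t+\delta_t z_t$, where $\bar d_t$ is a forecast and $\delta_t$ is the largest deviation. Let $u_t(\bm z):=\sum_{s=1}^t|z_s|$ be the budget spent by period $t$. The scaled deviations $\bm z$ range over
\[
\Z:=\bigl\{\bm z\in[-1,1]^T:\ u_t(\bm z)\le\Gamma_t\ \ \forall\,t\in[T]\bigr\}.
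\]
A single total budget is the case in which all $\Gamma_t$ are equal. Replacing $\Gamma_t$ by $\min\{t,\Gamma_t,\ldots,\Gamma_T\}$ does not change $\Z$. We therefore suppose that $\Gamma_t\le t$ and that $0=:\Gamma_0\le\Gamma_1\le\cdots\le\Gamma_T$.

At the start of period $t$, the manager orders $x_t\in[0,C_t]$ units at unit cost $c_t$, and they arrive at once. We denote the set of feasible order vectors by $\X$. Given the initial inventory $I_0$, the net inventory at the end of period $t$ is $I_t=I_{t-1}+x_t-d_t(z_t)$. The total cost is
\[
g(\bm x,\bm z):=\sum_{t=1}^T\bigl(c_tx_t+f_t(I_t)\bigr),\qquad f_t(I):=\max\{h_tI,\,-b_tI\}.
\]
The following assumption is in force throughout the paper.

\begin{assumption}\label{ass:data}
All data are rational, except that $C_t=\infty$ is allowed. The numbers $c_t$, $h_t$, $b_t$, $C_t$, and $\Gamma_t$ are nonnegative, and $0\le\delta_t\le\bar d_t$.
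\end{assumption}

The last condition ensures that demands are nonnegative. We call an instance \emph{uncapacitated} if all $C_t=\infty$, and \emph{stationary} if $h_t$ and $b_t$ do not depend on $t$. An \emph{ordering policy} is a map $\bm x(\cdot):\Z\to\X$ such that $x_t(\bm z)$ depends only on $z_1,\ldots,z_{t-1}$. The adaptive robust inventory control problem is
\begin{equation}\tag{A-RIC}\label{equ:aric}
Z_{\mathrm A}:=\inf_{\bm x(\cdot)}\ \sup_{\bm z\in\Z}\ g(\bm x(\bm z),\bm z),
\end{equation}
where the infimum is over all ordering policies.

\subsection{Finite reformulation}\label{sec:grid}

Although $g$ is convex, one cannot restrict a multi-stage problem to the vertices of its uncertainty set, because the early observations may give the vertex away. For example, let $\bm z$ range over the triangle with vertices $(-1,0)$, $(1,0)$, and $(0,1)$, and let a decision $x(z_1)$ cost $|x(z_1)-z_2|$. The optimal value is $0$ over the vertices and $1/2$ over the triangle. What is needed is a way to write each scenario as an average of a fixed finite family of scenarios \emph{without looking ahead}. We now construct one for $\Z$. Define
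\[
\G:=\{\Gamma_0,\ldots,\Gamma_T\}+\mathbb Z,\qquad q:=|\G\cap[0,1)|,\qquad
\Z_\G:=\{\bm z\in\Z:\ u_t(\bm z)\in\G\ \ \forall\,t\in[T]\}.
\]
The set $\Z_\G$ is finite, and $q\le T+1$. If the budgets are integers, then $q=1$ and $\Z_\G=\Z\cap\{-1,0,1\}^T$.

For $u\in\RR$, let $\underline u\le u<\overline u$ be consecutive points of $\G$. For $\theta\in[0,1)$ and $\bm z\in\Z$, we define $R_\theta$ and the rounded scenario $\bm z^\theta$ by
\begin{equation}\label{equ:round}
R_\theta(u):=\begin{cases}\overline u&\text{if }\theta<\dfrac{u-\underline u}{\overline u-\underline u},\\[2mm] \underline u&\text{otherwise,}\end{cases}
\qquad
z^\theta_t:=\sign(z_t)\bigl[R_\theta(u_t(\bm z))-R_\theta(u_{t-1}(\bm z))\bigr].
\end{equation}
That is, we round the budget spent, and we use the same threshold $\theta$ in every period.

\begin{lemma}\label{lem:round}
Let $\bm z\in\Z$.
\begin{enumerate}
\item[(i)] For all $\theta$, we have $\bm z^\theta\in\Z_\G$. If $\bm z\in\Z_\G$, then $\bm z^\theta=\bm z$.
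\item[(ii)] The entry $z^\theta_t$ depends only on $\theta$ and $z_1,\ldots,z_t$.
\item[(iii)] The map $\theta\mapsto\bm z^\theta$ is a step function with at most $T+1$ steps, and $\int_0^1\bm z^\theta\,d\theta=\bm z$.
\end{enumerate}
\end{lemma}

We state the consequence for an arbitrary multi-stage problem. Consider $m$ decisions, of which the $i$th is taken after $\tau_i\in\{0,\ldots,T\}$ observations. A \emph{policy on} a set $\Z'\subseteq\Z$ is a map $\bm x(\cdot):\Z'\to\RR^m$ such that each $x_i(\bm z)$ depends only on $z_1,\ldots,z_{\tau_i}$. Constraints are expressed through infinite costs.

\begin{theorem}[Exactness of the grid]\label{thm:grid}
Let $F:\RR^m\times\Z\to\RR\cup\{+\infty\}$ be jointly convex, and let $\bm x(\cdot)$ be a policy on $\Z_\G$. Then
\begin{equation}\label{equ:extend}
\widetilde{\bm x}(\bm z):=\int_0^1\bm x(\bm z^\theta)\,d\theta
\end{equation}
is a policy on $\Z$ that extends $\bm x(\cdot)$, and
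\[
\sup_{\bm z\in\Z}F(\widetilde{\bm x}(\bm z),\bm z)=\max_{\bm z\in\Z_\G}F(\bm x(\bm z),\bm z).
\]
Hence the optimal worst-case costs over $\Z$ and over $\Z_\G$ are equal.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:grid} covers every multi-stage robust linear program whose right-hand sides are affine in $\bm z\in\Z$. It remains true if $\Z$ has further constraints $\sum_{s=i}^j|z_s|\le k$ with $k$ an integer, because $u_j\le u_{i-1}+k$ implies $R_\theta(u_j)\le R_\theta(u_{i-1})+k$. This allows rolling-window budgets, as well as stages that reveal several coordinates and have budgets of their own.
\end{remark}

\subsection{Tractable solution}\label{sec:dp}

On the grid, the budget spent by period $t$ lies in $\U_t:=\G\cap[0,\Gamma_t]$. From $u\in\U_{t-1}$, the available deviations are $\M_t(u):=\{\zeta\in[-1,1]:u+|\zeta|\in\U_t\}$. Note that $|\U_t|\le qT+1$, that $|\M_t(u)|\le2q+1$, and that $0\in\M_t(u)$. Starting from $V_{T+1}\equiv0$, we define, for $t\in[T]$ and $u\in\U_{t-1}$,
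\begin{subequations}\label{equ:dp}
\begin{align}
W_t(y,u)&:=\max_{\zeta\in\M_t(u)}\Bigl\{f_t\bigl(y-d_t(\zeta)\bigr)+V_{t+1}\bigl(y-d_t(\zeta),\,u+|\zeta|\bigr)\Bigr\},\label{equ:dp-w}\\
V_t(I,u)&:=\min_{0\le x\le C_t}\bigl\{c_tx+W_t(I+x,u)\bigr\}.\label{equ:dp-v}
\end{align}
\end{subequations}

\begin{proposition}\label{prop:dp}
The functions $V_t(\cdot,u)$ and $W_t(\cdot,u)$ are nonnegative, convex, and piecewise linear, and $Z_{\mathrm A}=V_1(I_0,0)$. There are levels $S_t(u)\in\RR\cup\{-\infty\}$ such that the base-stock policy
\begin{equation}\label{equ:basestock}
x_t=\min\bigl\{\bigl(S_t(u_{t-1}(\bm z))-I_{t-1}\bigr)^+,\ C_t\bigr\}
\end{equation}
is optimal on $\Z_\G$, and its extension~\eqref{equ:extend} is optimal for~\eqref{equ:aric}.
\end{proposition}

The inventory in~\eqref{equ:dp} is still continuous, and the maximum in~\eqref{equ:dp-w} could conceivably multiply the number of pieces in every period. However, a convex function has only one piece for each slope, so it is enough to count slopes. With $c_{T+1}:=0$, let
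\begin{equation}\label{equ:slopes}
\A_t:=\Bigl\{\sum_{s=t}^{r-1}h_s-\sum_{s=r}^{\tau-1}b_s-c_\tau:\ t\le r\le\tau\le T+1\Bigr\}.
\end{equation}

\begin{proposition}\label{prop:slopes}
Suppose that the instance is uncapacitated or stationary. Then every slope of $V_t(\cdot,u)$ lies in $\A_t$. In particular, $V_t(\cdot,u)$ has at most $(T+1)(T+2)/2$ pieces.
\end{proposition}

To see where~\eqref{equ:slopes} comes from, follow one extra unit of stock in an uncapacitated system. It adds holding cost or saves backlog cost in each period until it displaces a unit of the next order, in period $\tau$. Until then the inventory can only fall, so the periods with stock all precede those with backlog. With capacities the two kinds of periods can alternate, but for stationary costs only their numbers matter.

\begin{theorem}\label{thm:adaptive}
Suppose that the instance is uncapacitated or stationary. Then $Z_{\mathrm A}$ and all levels $S_t(u)$ can be computed with $O(q^2T^4)$ arithmetic operations and comparisons, on numbers whose encoding length is polynomial in that of the input. The bound is $O(T^4)$ for integer budgets and $O(T^6)$ for arbitrary budgets.
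\end{theorem}

The optimal policy is also easy to execute. In period $t$, the observed history has at most $t$ roundings~\eqref{equ:round}. One simulates~\eqref{equ:basestock} along each of them and orders the weighted average of the resulting quantities.

\section{Static Ordering}\label{sec:static}

When the orders must be committed in advance, the problem becomes
\begin{equation}\tag{S-RIC}\label{equ:sric}
Z_{\mathrm S}:=\min_{\bm x\in\X}\ \max_{\bm z\in\Z}\ g(\bm x,\bm z).
\end{equation}
We describe the adversarial problem by a network in Section~\ref{sec:network}, and we optimize over $\bm x$ in Section~\ref{sec:lp}.

\subsection{Network representation}\label{sec:network}

Write $f_t(I_t)=\max\{\sigma_tI_t:\sigma_t\in\{h_t,-b_t\}\}$ and put $y_t:=\sum_{s=t}^T\sigma_s$. Then $y_t$ is the multiplier of the inventory balance in period $t$. Its possible values are given by
\[
\Y_{T+1}:=\{0\},\qquad \Y_t:=\{h_t,-b_t\}+\Y_{t+1}.
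\]
There can be $2^T$ vectors $\bm y$, but in a stationary instance $|\Y_t|\le T+1$.

We build a network with a source and with nodes $(t,u,y)$ for $t\in[T+1]$, $u\in\U_{t-1}$, and $y\in\Y_t$. The source is joined to each node $(1,0,y)$ by an arc of length $yI_0$. For $t\in[T]$, let
\[
\mathcal E_t:=\bigl\{(u,y,u',y')\in\U_{t-1}\times\Y_t\times\U_t\times\Y_{t+1}:\ 0\le u'-u\le1,\ \ y-y'\in\{h_t,-b_t\}\bigr\}.
\]
Each element of $\mathcal E_t$ gives an arc from $(t,u,y)$ to $(t+1,u',y')$ of length $y(x_t-\bar d_t)+|y|\delta_t(u'-u)$.

\begin{proposition}\label{prop:path}
For every $\bm x\in\RR^T$, the worst-case cost $\max_{\bm z\in\Z}g(\bm x,\bm z)$ equals $\bm c^\top\bm x$ plus the length of a longest path from the source to layer $T+1$.
\end{proposition}

\subsection{Tractable reformulation}\label{sec:lp}

The network does not depend on $\bm x$, and its arc lengths are affine in $\bm x$. Introducing node potentials therefore gives a linear program.

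\begin{theorem}\label{thm:static}
Problem~\eqref{equ:sric} has the same optimal value and the same optimal plans as
\begin{equation}\label{equ:lp}
\begin{array}{rll}
\min\limits_{\bm x\in\X,\,\nu,\,\bm\alpha}&\bm c^\top\bm x+\nu\\[1mm]
\mathrm{s.t.}&\nu-\alpha_1(0,y)\ge yI_0&\forall\,y\in\Y_1,\\[1mm]
&\alpha_t(u,y)-\alpha_{t+1}(u',y')\\
&\qquad\ge y(x_t-\bar d_t)+|y|\delta_t(u'-u)&\forall\,t\in[T],\ (u,y,u',y')\in\mathcal E_t,\\[1mm]
&\alpha_{T+1}(u,0)=0&\forall\,u\in\U_T.
\end{array}
\end{equation}
For a stationary instance, \eqref{equ:lp} has $O(qT^3)$ variables and $O(q^2T^3)$ constraints.
\end{theorem}

\begin{remark}
The reformulation is exact for each fixed $\bm x$, so further constraints and costs on $\bm x$ can be appended. With fixed ordering costs, for example, a stationary instance becomes a mixed-integer program of polynomial size with $T$ binary variables. Moreover, if the $h_t$ and $b_t$ are arbitrary nonnegative integers, then $|\Y_t|\le1+\sum_s(h_s+b_s)$. The size of~\eqref{equ:lp} is then pseudo-polynomial in the costs, whatever the demands are.
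\end{remark}

\section{Time-Varying Costs}\label{sec:varying}

Theorems~\ref{thm:adaptive} and~\ref{thm:static} leave two cases, both with time-varying holding and backlog costs: the static model and the capacitated adaptive model.

\subsection{Hardness}

\begin{theorem}\label{thm:hard}
Each of the following is NP-hard to compute, even when $\Gamma_t=\lceil t/2\rceil$:
\begin{enumerate}
\item[(i)] the worst-case cost $\max_{\bm z\in\Z}g(\bm x,\bm z)$ of a given plan that orders the same quantity in every period;
\item[(ii)] the values $Z_{\mathrm A}$ and $Z_{\mathrm S}$, for instances with a constant capacity and $\bm c=\bm0$;
\item[(iii)] the value $Z_{\mathrm S}$, for uncapacitated instances.
\end{enumerate}
\end{theorem}

The reduction is from the partition problem with numbers $a_1,\ldots,a_n$. The costs induce the adversary to spend each unit of budget within two periods of its release. Whether it is spent in the first or the second of these periods defines a sign $\xi_r$, and the total cost turns out to be a constant minus $(\sum_ra_r\xi_r)^2$.

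\subsection{Approximation scheme}\label{sec:fptas}

For the static model, an FPTAS is given in~\cite{ASNP}. Theorem~\ref{thm:grid} leads to one for the adaptive model.

\begin{theorem}\label{thm:fptas}
For every instance and every $\epsilon\in(0,1]$, one can compute base-stock levels for which the extension~\eqref{equ:extend} of~\eqref{equ:basestock} has worst-case cost at most $(1+\epsilon)Z_{\mathrm A}$ over $\Z$. The running time is polynomial in the input length and $1/\epsilon$.
\end{theorem}

\section{A Numerical Example}\label{sec:example}

A two-period instance already separates static, affine, and optimal policies. Let $I_0=0$, and for $t=1,2$ let $\bar d_t=2$, $\delta_t=\Gamma_t=1$, $c_t=0$, $h_t=1$, $b_t=3$, and $C_t=\infty$. In terms of the safety stock $s_t:=I_{t-1}+x_t-2$, period $t$ costs $\max\{s_t-z_t,\,3(z_t-s_t)\}$. The grid consists of $(0,0)$, $(\pm1,0)$, and $(0,\pm1)$.

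The best static plan is $\bm x=(5/2,2)$, with worst-case cost $3$. Indeed, weighting the scenarios $(1,0)$ and $(-1,0)$ by $1/4$ and $3/4$ shows that any plan pays at least $3/2$ per period on average.

The best affine policy keeps $s_1=s_2=1/2$, with worst-case cost $2$. Indeed, if $s_2=s+\kappa z_1$, then the costs of the four nonzero grid scenarios add up to at least
\[
(3-3s_1+s+\kappa)+(1+s_1+s-\kappa)+(s_1+3-3s)+(s_1+1+s)=8.
\]

The optimal policy has worst-case cost $15/8$. On the grid, it takes $s_1=3/8$, followed by $s_2=1/2$ if the budget is unspent and $s_2=0$ otherwise. No policy does better, since the scenario $(1,0)$ costs at least $3(1-s_1)$ and one of $(0,\pm1)$ costs at least $s_1+3/2$. Formula~\eqref{equ:extend} extends this policy to $s_2=(1-|z_1|)/2$. The safety stock thus shrinks after a deviation of either sign, which no affine policy can imitate.

\section{Conclusions}\label{sec:conclusions}

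We classified the complexity of min-max inventory control over the budgeted uncertainty set. A rounding that does not look ahead reduces the budget to finitely many states, and a count of marginal costs keeps the value functions and the static formulation small. This gives exact polynomial algorithms for the uncapacitated adaptive model and for both models under stationary holding and backlog costs. The other cases are NP-hard. Our reduction uses budgets that grow over time, so it does not decide whether those cases remain hard under a single total budget. Adaptive ordering with lead times or fixed ordering costs also remains to be studied. Theorem~\ref{thm:grid} applies to the former but not to the latter.

\newpage
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:round}}
\begin{proof}
By its definition, $R_\theta$ is nondecreasing, takes values in $\G$, fixes every point of $\G$, and satisfies $\int_0^1R_\theta(u)\,d\theta=u$. Since $\G+1=\G$, we also have $R_\theta(u+1)=R_\theta(u)+1$.

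Write $u_t=u_t(\bm z)$. From $u_{t-1}\le u_t\le u_{t-1}+1$ we get $0\le R_\theta(u_t)-R_\theta(u_{t-1})\le1$. This difference vanishes when $z_t=0$, so it equals $|z_t^\theta|$ in all cases. Summing and using $R_\theta(0)=0$ gives $u_t(\bm z^\theta)=R_\theta(u_t)$, which lies in $\G$ and is at most $R_\theta(\Gamma_t)=\Gamma_t$. Thus $\bm z^\theta\in\Z_\G$. If $\bm z\in\Z_\G$, then $R_\theta(u_t)=u_t$ for all $t$, and so $\bm z^\theta=\bm z$. This proves (i).

Part (ii) is immediate from~\eqref{equ:round}. For (iii), each of the $T$ functions $\theta\mapsto R_\theta(u_t)$ has at most one jump, and $\int_0^1z_t^\theta\,d\theta=\sign(z_t)(u_t-u_{t-1})=z_t$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:grid}}
\begin{proof}
By Lemma~\ref{lem:round}(i) and (iii), the integral~\eqref{equ:extend} is a finite convex combination of values of $\bm x(\cdot)$, and it equals $\bm x(\bm z)$ for $\bm z\in\Z_\G$. If two scenarios agree in their first $\tau_i$ entries, then so do their roundings for every $\theta$, by Lemma~\ref{lem:round}(ii). Hence $\widetilde x_i$ takes the same value at both, and $\widetilde{\bm x}(\cdot)$ is a policy on $\Z$.

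For $\bm z\in\Z$, we have $(\widetilde{\bm x}(\bm z),\bm z)=\int_0^1(\bm x(\bm z^\theta),\bm z^\theta)\,d\theta$. The convexity of $F$ yields
\[
F(\widetilde{\bm x}(\bm z),\bm z)\le\int_0^1F(\bm x(\bm z^\theta),\bm z^\theta)\,d\theta\le\max_{\bm z'\in\Z_\G}F(\bm x(\bm z'),\bm z').
\]
Since $\widetilde{\bm x}(\cdot)$ extends $\bm x(\cdot)$, the two worst-case costs are equal. Therefore the optimal value over $\Z$ is at most that over $\Z_\G$. The reverse inequality holds because any policy on $\Z$ restricts to a policy on $\Z_\G$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:dp}}

We begin by recording the standard base-stock step in the explicit form that we need.

\begin{lemma}\label{lem:step}
Let $W:\RR\to[0,\infty)$ be convex and piecewise linear, with pieces $a_iy+\beta_i$, where $a_1<\cdots<a_k$. Let $c\ge0$, $C\in[0,\infty]$, and $V(I):=\inf_{0\le x\le C}\{cx+W(I+x)\}$. Let $j$ be the least index with $a_j\ge-c$. If $j=1$, put $S:=-\infty$; then $V=W$. Otherwise, let $S$ be the breakpoint between pieces $j-1$ and $j$; then
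\begin{equation}\label{equ:step}
V(I)=\begin{cases}W(I)&\text{if }I\ge S,\\ c(S-I)+W(S)&\text{if }S-C\le I<S,\\ cC+W(I+C)&\text{if }I<S-C,\end{cases}
\end{equation}
and the middle line has intercept $\lambda\beta_{j-1}+(1-\lambda)\beta_j$, where $\lambda:=(a_j+c)/(a_j-a_{j-1})\in[0,1)$. In both cases, $x=\min\{(S-I)^+,C\}$ attains the infimum, and $V$ is nonnegative, convex, and piecewise linear.
\end{lemma}
\begin{proof}
The index $j$ exists because $W\ge0$ forces $a_k\ge0$. The function $y\mapsto cy+W(y)$ decreases to the left of $S$ and is nondecreasing to the right of $S$. Its minimum over $[I,I+C]$ is thus attained at $I+\min\{(S-I)^+,C\}$, which gives the formulas for $V$. They show that $V$ is continuous and piecewise linear with nondecreasing slopes, and clearly $V\ge0$. Finally, $\lambda a_{j-1}+(1-\lambda)a_j=-c$. The corresponding combination of pieces $j-1$ and $j$ passes through $(S,W(S))$, so it is the middle line.
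\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dp}]
Sums, shifts, and finite maxima of nonnegative convex piecewise linear functions are of the same kind. Backward induction with Lemma~\ref{lem:step} gives the stated properties of $W_t$ and $V_t$, together with levels $S_t(u)$ for which~\eqref{equ:basestock} attains the minimum in~\eqref{equ:dp-v}.

A vector $\bm z$ lies in $\Z_\G$ exactly when $z_t\in\M_t(u_{t-1})$ for all $t$, where $u_t=u_t(\bm z)$. Along any such scenario, the policy~\eqref{equ:basestock} satisfies
\begin{equation}\label{equ:telescope}
c_tx_t+f_t(I_t)+V_{t+1}(I_t,u_t)\le V_t(I_{t-1},u_{t-1})\qquad\forall\,t\in[T].
\end{equation}
Summing shows that its cost is at most $V_1(I_0,0)$. Conversely, take any feasible policy on $\Z_\G$, and choose $z_1,z_2,\ldots$ in turn so that $z_t$ attains the maximum in $W_t(I_{t-1}+x_t,u_{t-1})$. Each $x_t$ is well defined here, because the history can be completed by zeros to a point of $\Z_\G$. Then~\eqref{equ:telescope} holds in the reverse direction, and the cost is at least $V_1(I_0,0)$. Hence~\eqref{equ:basestock} is optimal on $\Z_\G$, with value $V_1(I_0,0)$.

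It remains to apply Theorem~\ref{thm:grid} with $m=T$ and $\tau_t=t-1$, taking $F=g$ on $\X\times\Z$ and $F=+\infty$ elsewhere. This $F$ is jointly convex because each $I_t$ is affine in $(\bm x,\bm z)$.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:slopes}}
\begin{proof}
The right derivative of a finite maximum of piecewise linear functions equals, at each point, that of one of the functions. Thus, for all $y$ and $u$, there is a $\zeta\in\M_t(u)$ such that
\begin{equation}\label{equ:dW}
\partial W_t(y,u)=\partial f_t(J)+\partial V_{t+1}(J,u+|\zeta|),\qquad J:=y-d_t(\zeta)\le y.
\end{equation}
Here $\partial f_t(J)=-b_t$ if $J<0$, and $\partial f_t(J)=h_t$ if $J\ge0$. We argue by backward induction, starting from $\A_{T+1}=\{0\}$.

First, suppose that the instance is stationary, with $h_t=h$ and $b_t=b$. Then
\[
\A_t=\{ih-jb-c_{t+i+j}:\ i,j\in\mathbb Z_{\ge0},\ t+i+j\le T+1\}.
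\]
This set contains $-c_t$ and $\{h,-b\}+\A_{t+1}$. By~\eqref{equ:dW}, the slopes of $W_t(\cdot,u)$ lie in $\A_t$. By Lemma~\ref{lem:step}, each slope of $V_t(\cdot,u)$ is one of these or is $-c_t$.

Second, suppose that the instance is uncapacitated. Let
\[
\B_t:=\Bigl\{-\sum_{s=t}^{\tau-1}b_s-c_\tau:\ t\le\tau\le T+1\Bigr\}\subseteq\A_t .
\]
We prove the stronger claim that $\partial V_t(I,u)\in\A_t$ for all $I$, and $\partial V_t(I,u)\in\B_t$ for all $I<0$. This holds for $t=T+1$. As $C_t=\infty$, the last case of~\eqref{equ:step} does not occur. So $\partial V_t(I,u)$ equals either $-c_t\in\B_t$ or $\partial W_t(I,u)$. In the latter case, apply~\eqref{equ:dW} with $y=I$. If $J<0$, the derivative lies in $-b_t+\B_{t+1}\subseteq\B_t$. If $J\ge0$, it lies in $h_t+\A_{t+1}\subseteq\A_t$, and in this case $I\ge J\ge0$. The claim follows.

Finally, there are at most $(T+1)(T+2)/2$ pairs $(r,\tau)$ in~\eqref{equ:slopes}, and distinct pieces of a convex function have distinct slopes.
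\end{proof}

\subsection*{Proof of Theorem~\ref{thm:adaptive}}
\begin{proof}
First, we count operations. Since $\Gamma_t\le T$, the sets $\U_t$ can be listed with $O(T^3)$ additions and comparisons. We store a convex piecewise linear function as the list of the slopes and intercepts of its pieces, sorted by slope. Adding $f_t$, shifting the argument, and applying Lemma~\ref{lem:step} each take time linear in the length of the list. So does the maximum of two functions: merge the two lists, and delete the redundant lines in one pass with a stack.

To obtain $W_t(\cdot,u)$, we take the maximum of at most $2q+1$ functions, one at a time. By Proposition~\ref{prop:slopes}, each partial maximum has its slopes in $\{h_t,-b_t\}+\A_{t+1}$ and hence has $O(T^2)$ pieces. One pair $(t,u)$ thus takes $O(qT^2)$ operations. There are $O(qT^2)$ pairs, for a total of $O(q^2T^4)$. By Proposition~\ref{prop:dp}, this yields $Z_{\mathrm A}$ and the levels $S_t(u)$.

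Second, we bound the size of the numbers. For the analysis, rescale the units so that all cost rates, all demands $d_t(\zeta)$ with $\zeta\in\M_t(u)$, all finite capacities, and $I_0$ are integers. The scaling factors have polynomial encoding length. Let $H:=1+\sum_t(c_t+h_t+b_t)$, and let $D$ bound these demands and finite capacities. By~\eqref{equ:dW} and Lemma~\ref{lem:step}, all slopes are integers in $[-H,H]$. Every new intercept arises from earlier ones in one of three ways.
\begin{enumerate}
\item[(a)] It is copied. This happens when $f_t$, whose pieces have intercept zero, is added, when a maximum is taken, and in the first case of~\eqref{equ:step}.
\item[(b)] It is changed by an integer. For a piece of slope $a$, this integer is $-a\,d_t(\zeta)$ in a shift, and $(a+c_t)C_t$ in the last case of~\eqref{equ:step}.
\item[(c)] It is the convex combination in Lemma~\ref{lem:step}, whose weights have denominator at most $2H$.
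\end{enumerate}
Case (c) occurs at most once for each pair $(t,u)$. Hence all intercepts have a common denominator that is at most $(2H)^{T(qT+1)}$. Their absolute values are at most $3HDT$, since the largest grows by at most $3HD$ per period. So the intercepts have polynomial encoding length. Every other number in the computation, such as a breakpoint, is obtained from slopes, intercepts, and data by a constant number of operations.
\end{proof}

\subsection*{Proof of Proposition~\ref{prop:path}}
\begin{proof}
By Theorem~\ref{thm:grid} with $F=g$ and all $\tau_i=0$, it suffices to maximize over $\Z_\G$. Substituting $I_t=I_0+\sum_{s\le t}(x_s-d_s(z_s))$ and exchanging the order of summation gives
\[
g(\bm x,\bm z)-\bm c^\top\bm x=\max_{\bm\sigma}\sum_{t=1}^T\sigma_tI_t
=\max_{\bm y}\Bigl\{y_1I_0+\sum_{t=1}^T\bigl(y_t(x_t-\bar d_t)-y_t\delta_tz_t\bigr)\Bigr\},
\]
where $\bm y$ ranges over the vectors with $y_{T+1}=0$ and $y_t-y_{t+1}\in\{h_t,-b_t\}$. A point of $\Z_\G$ is specified by a sequence $u_t\in\U_t$ with $u_0=0$ and $0\le u_t-u_{t-1}\le1$, together with an arbitrary sign for each $z_t$. For fixed $\bm y$ and $\bm u$, the best signs give $-y_t\delta_tz_t=|y_t|\delta_t(u_t-u_{t-1})$. The pairs $(\bm y,\bm u)$ correspond exactly to the paths through the nodes $(t,u_{t-1},y_t)$, and the resulting objective is the length of the path.
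\end{proof}

\subsection*{Proof of Theorem~\ref{thm:static}}
\begin{proof}
Fix $\bm x$. Adding the constraints of~\eqref{equ:lp} along a path shows that every feasible $\nu$ is at least the length of a longest path. This bound is attained by letting $\alpha_t(u,y)$ be the greatest length of a path from $(t,u,y)$ to layer $T+1$. Such a path exists because every node in an earlier layer has an outgoing arc. By Proposition~\ref{prop:path}, the least objective value of~\eqref{equ:lp} for this $\bm x$ is $\max_{\bm z\in\Z}g(\bm x,\bm z)$, which proves the equivalence.

In a stationary instance, each layer has at most $(qT+1)(T+1)$ nodes, and each of them has at most $2(q+1)$ outgoing arcs. This gives the stated size.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:hard}}
\begin{proof}
Given positive integers $a_1,\ldots,a_n$, let
\[
\mu:=\min_{\bm\xi\in\{-1,1\}^n}\Bigl(\sum_{r=1}^na_r\xi_r\Bigr)^2 .
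\]
Deciding whether $\mu=0$ is the NP-complete partition problem~\cite{Karp}. Put
\[
A:=\sum_{r=1}^na_r,\qquad M:=8n^2A,\qquad\rho:=6nAM,\qquad C:=5nM.
\]

\emph{The instance.} Let $T:=2n$, $I_0:=0$, and $\Gamma_t:=\lceil t/2\rceil$. For $r\in[n]$, set
\[
\delta_{2r-1}:=M-a_r,\qquad\delta_{2r}:=M+a_r,\qquad
e_{2r-1}:=(r-1)M+\frac{M-a_r}{2},\qquad e_{2r}:=-2nM.
\]
With $e_0:=0$, let $\bar d_t:=C+e_{t-1}-e_t$. Since $-2nM\le e_t\le nM$, we have $\bar d_t\ge2nM\ge\delta_t$. Next, define
\[
p_t:=\frac{(n+1-\lceil t/2\rceil)\rho}{\delta_t},\qquad p_{T+1}:=0,\qquad\ell_t:=p_t-p_{t+1}.
\]
We claim that, for all $r\in[n]$,
\begin{equation}\label{equ:ell}
0\le\ell_{2r-1}\le2a_r,\qquad\ell_{2r}\ge0,\qquad\ell_{T}\ge2A.
\end{equation}
Indeed, $\ell_{2r-1}=2a_r(n+1-r)\rho/(M^2-a_r^2)$, and $n\rho=\frac34M^2\le M^2-A^2$. For $r<n$, the inequality $\ell_{2r}\ge0$ is equivalent to $M\ge(n-r)a_r+(n+1-r)a_{r+1}$, whose right-hand side is at most $nA$. Lastly, $\ell_T=\rho/(M+a_n)\ge3nA$. By~\eqref{equ:ell}, the cost rates
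\[
h_{2r-1}:=2a_r-\ell_{2r-1},\qquad b_{2r-1}:=2a_r+\ell_{2r-1},\qquad h_{2r}:=0,\qquad b_{2r}:=\ell_{2r}
\]
are nonnegative. They give
\begin{equation}\label{equ:f}
f_{2r-1}(I)=2a_r|I|-\ell_{2r-1}I,\qquad f_{2r}(I)=\max\{0,-\ell_{2r}I\}.
\end{equation}
All of these data have polynomial encoding length.

\emph{Part (i).} Let $\bar{\bm x}:=(C,\ldots,C)$, and write $g_0(\bm x,\bm z):=\sum_tf_t(I_t)$ for the cost without ordering. For $\bm z\in\Z$, put $D_t:=\sum_{s\le t}\delta_sz_s$ and $k_r:=\sum_{t\le2r}z_t$. Then $|D_t|\le n(M+A)\le2nM$ and $k_r\le r$. Under $\bar{\bm x}$, we have $I_t=e_t-D_t$, which is nonpositive for even $t$. Moreover,
\[
\sum_{t=1}^T\ell_tD_t=\sum_{t=1}^Tp_t\delta_tz_t=\rho\sum_{r=1}^n(n+1-r)(z_{2r-1}+z_{2r})=\rho\sum_{r=1}^nk_r.
\]
With $E:=\sum_t\ell_te_t$, it follows from~\eqref{equ:f} that
\begin{equation}\label{equ:g0}
g_0(\bar{\bm x},\bm z)=\Phi(\bm z)+\rho\sum_{r=1}^nk_r-E,\qquad\Phi(\bm z):=\sum_{r=1}^n2a_r\,|D_{2r-1}-e_{2r-1}|.
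\end{equation}
Note that $0\le\Phi\le2A\cdot3nM=\rho$.

By Theorem~\ref{thm:grid}, the maximum of~\eqref{equ:g0} is attained at an integer point of $\Z$. Call an integer point \emph{regular} if $k_r=r$ for all $r$, that is, if each pair $(z_{2r-1},z_{2r})$ is $(1,0)$ or $(0,1)$. We encode these two choices by $\xi_r=1$ and $\xi_r=-1$, respectively. In this way, every $\bm\xi\in\{-1,1\}^n$ gives a regular point $\bm z(\bm\xi)\in\Z$.

At $\bm z(\bm\xi)$, we have $D_{2r}=rM-P_r$, where $P_r:=\sum_{s\le r}a_s\xi_s$. Therefore
\begin{equation}\label{equ:sign}
D_{2r-1}-e_{2r-1}=\xi_r\frac{M-a_r}{2}-P_{r-1}.
\end{equation}
This number has the sign of $\xi_r$, because $(M-a_r)/2>A\ge|P_{r-1}|$. Since $P_r^2-P_{r-1}^2=a_r^2+2a_r\xi_rP_{r-1}$, we obtain
\[
\Phi(\bm z(\bm\xi))=\sum_{r=1}^n\bigl(a_rM-a_r^2-2a_r\xi_rP_{r-1}\bigr)=MA-P_n^2 .
\]
Thus $g_0(\bar{\bm x},\bm z(\bm\xi))=\Lambda-P_n^2$, where $\Lambda:=\rho n(n+1)/2+MA-E$.

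At an integer point that is not regular, $\sum_rk_r\le n(n+1)/2-1$. Then~\eqref{equ:g0} is at most $\Lambda-MA$, which is less than the value at any regular point because $P_n^2\le A^2<MA$. We conclude that
\begin{equation}\label{equ:value}
\max_{\bm z\in\Z}g_0(\bar{\bm x},\bm z)=\Lambda-\mu .
\end{equation}
Taking $\bm c=\bm0$ proves (i).

\emph{Part (ii).} Let $\bm c=\bm0$ and $C_t=C$. For any $\bm x$, put $\Delta_t:=\sum_{s\le t}(C-x_s)$. Replacing $\bar{\bm x}$ by $\bm x$ lowers $I_t$ by $\Delta_t$. If $\bm x\in\X$, then $0\le\Delta_1\le\cdots\le\Delta_T$. In any scenario $\bm z\in\Z$, the cost of period $2r-1$ then falls by at most $h_{2r-1}\Delta_{2r-1}\le2a_r\Delta_T$. The cost of an even period $t$ rises by $\ell_t\Delta_t\ge0$, and in period $T$ this rise is at least $2A\Delta_T$ by~\eqref{equ:ell}. Hence $g(\bm x,\bm z)\ge g(\bar{\bm x},\bm z)$ for all $\bm x\in\X$ and $\bm z\in\Z$. The constant policy $\bar{\bm x}$ is therefore optimal in both models, and $Z_{\mathrm A}=Z_{\mathrm S}=\Lambda-\mu$.

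\emph{Part (iii).} Let $c_t=p_t$ and $C_t=\infty$, and put $\Lambda':=\Lambda+C\sum_tp_t$. By~\eqref{equ:value}, the plan $\bar{\bm x}$ shows that $Z_{\mathrm S}\le\Lambda'-\mu$. It suffices to prove that $Z_{\mathrm S}\ge\Lambda'$ when $\mu=0$, for then $Z_{\mathrm S}=\Lambda'$ if and only if $\mu=0$.

Take $\bm\xi$ with $\sum_ra_r\xi_r=0$, and take any $\bm x\ge\bm0$. The numbers $\Delta_t$ may now have either sign. For all $I$, we have
\[
f_{2r-1}(I)\ge-(2a_r\xi_r+\ell_{2r-1})I,\qquad f_{2r}(I)\ge-\ell_{2r}I.
\]
These bounds are tight at the inventories produced by $\bar{\bm x}$ and $\bm z(\bm\xi)$, by~\eqref{equ:sign} and because the inventories of even periods are nonpositive. Using $\sum_t\ell_t\Delta_t=\sum_tp_t(C-x_t)$, we get
\begin{align*}
g(\bm x,\bm z(\bm\xi))&\ge\sum_{t=1}^Tp_tx_t+g_0(\bar{\bm x},\bm z(\bm\xi))+\sum_{t=1}^T\ell_t\Delta_t+\sum_{r=1}^n2a_r\xi_r\Delta_{2r-1}\\
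&=\Lambda'+\sum_{r=1}^n2a_r\xi_r\Delta_{2r-1}.
\end{align*}
The same bound holds for $-\bm\xi$, with the sign of the last sum reversed. So one of the two scenarios costs at least $\Lambda'$, and $Z_{\mathrm S}\ge\Lambda'$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm:fptas}}
\begin{proof}
Rescale the data and define $H$ as in the proof of Theorem~\ref{thm:adaptive}. Let $\eta:=\epsilon/(2T)$.

First, we describe how to trim a nonnegative convex piecewise linear function $V$ whose slopes are integers in $[-H,H]$. Keep the piece of slope zero, if there is one. Scan the pieces of positive slope from left to right. Keep the first, and after that keep a piece exactly when its slope exceeds $1+\eta$ times the slope last kept. Treat the pieces of negative slope symmetrically, from right to left. Let $\widehat V$ be the maximum of the kept lines. It has $O(1+\eta^{-1}\log H)$ pieces, and we claim that
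\begin{equation}\label{equ:trim}
\widehat V\le V\le(1+\eta)\widehat V .
\end{equation}
The first inequality follows from convexity, and the second is clear on the kept pieces. Let $I$ lie in a discarded piece of positive slope. Let $L$ be the last line kept before it, let $a>0$ be the slope of $L$, and choose $I'\le I$ with $L(I')=V(I')\ge0$. The slopes of $V$ between $I'$ and $I$ are at most $(1+\eta)a$, so
\[
V(I)\le L(I')+(1+\eta)a(I-I')\le(1+\eta)L(I).
\]
Negative slopes are symmetric. This proves~\eqref{equ:trim}, and in particular $\widehat V\ge0$.

Second, set $\widehat V_{T+1}\equiv0$. For $t=T,\ldots,1$, let $\overline V_t$ be the result of~\eqref{equ:dp} with $\widehat V_{t+1}$ in place of $V_{t+1}$. Record the base-stock levels given by Lemma~\ref{lem:step}, and trim each $\overline V_t(\cdot,u)$ to obtain $\widehat V_t(\cdot,u)$. The recursion is monotone in $V_{t+1}$, so $\widehat V_t\le V_t$ by induction.

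Let $Q_t(I,u)$ be the worst-case cost on the grid, from period $t$ on, of the policy~\eqref{equ:basestock} with the recorded levels. We show that $Q_t\le(1+\eta)^{T+1-t}\widehat V_t$, which is trivial for $t=T+1$. Suppose that it holds for $t+1$. The costs of period $t$ are nonnegative, and the policy attains the minimum that defines $\overline V_t$. Hence $Q_t\le(1+\eta)^{T-t}\overline V_t$, and~\eqref{equ:trim} completes the induction. It follows that
\[
Q_1(I_0,0)\le(1+\eta)^TV_1(I_0,0)\le e^{\epsilon/2}Z_{\mathrm A}\le(1+\epsilon)Z_{\mathrm A}.
\]
By Theorem~\ref{thm:grid}, the extended policy has the same worst-case cost over $\Z$.

Finally, every function in the computation has $O\bigl(q(1+\eta^{-1}\log H)\bigr)$ pieces. Trimming only deletes lines, so the bound on encoding lengths in the proof of Theorem~\ref{thm:adaptive} still applies. The running time is therefore polynomial in the input length and $1/\epsilon$.
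\end{proof}

\end{document}
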